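\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Self-Maps of Stiefel Manifolds and Free Actions]
{Self-Maps of Stiefel Manifolds and Free Actions on Products of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset U(n)$ be a finite group of order prime to $(n-1)!$ which acts
freely on $U(n)/U(k)$, where $k\ge 1$. Adem, Davis and \"Unl\"u proved by
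surgery theory that $G$ acts freely, smoothly and homologically trivially on
$\Sp^{2n-1}\times\Sp^{2n-3}\times\dots\times\Sp^{2k+1}$. We give a short
proof without surgery. The Stiefel manifold is an iterated sphere bundle, and
we untwist it one stage at a time by pulling back along equivariant self-maps.

The argument also covers $k=0$, as those authors conjectured it should be
possible to do.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The finite groups which act freely on a sphere were determined by means of
surgery theory (see \cite{MTW}), but the most familiar of these actions come
directly from unitary representations. For products of spheres, the natural
substitute for the unit sphere of a representation $G\subset U(n)$ is a
Stiefel manifold $U(n)/U(k)$. This is an iterated sphere bundle, although in
general it is not a product. The main theorem of Adem, Davis and \"Unl\"u
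\cite[Theorem 1.4]{ADU} says that the twisting can be removed when $|G|$ has
no small prime factors.

\begin{theorem}\label{ADU}
Suppose that $k\ge 1$, that a finite group $G\subset U(n)$ acts freely on
$U(n)/U(k)$, and that $(|G|,(n-1)!)=1$. Then there is a free, smooth and
homologically trivial action of $G$ on
$\Sp^{2n-1}\times\Sp^{2n-3}\times\dots\times\Sp^{2k+1}$.
\end{theorem}

\noindent Their proof, the only one we have found in the literature, verifies
the hypotheses of the propagation theorem of Cappell--Weinberger and
Davis--L\"offler \cite[Theorem 4.8]{ADU}. In that approach one assembles a
homotopy type for the orbit space from its localizations, computes its
finiteness obstruction, finds a suitable normal invariant, and performs
surgery with fundamental group $G$.

In this paper we give a proof which needs none of these steps, because the
action is built on the product of spheres from the start. It rests on the
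following fact.

\begin{theorem}\label{introself}
Let $G\subset U(n)$ be finite, and let $N\ge 1$ be prime to $|G|$. Then each
$U(n)/U(k)$ has a smooth $G$--equivariant self-map which is divisible by $N$
on reduced integral homology and bijective on $\Z[1/N]$--homology.
\end{theorem}

\noindent Take $N=(n-1)!$. The sphere bundle $U(n)/U(k-1)\to U(n)/U(k)$
becomes trivial when it is pulled back along an iterate of this self-map,
while $G$ continues to act on it. Doing this at every stage of the tower, we
obtain

\begin{theorem}\label{intromain}
Let $G\subset U(n)$ be finite of order prime to $(n-1)!$, and let $0\le k<n$.
Then $X=\Sp^{2n-1}\times\Sp^{2n-3}\times\dots\times\Sp^{2k+1}$ carries a
smooth $G$--action, trivial on integral homology, for which there is a
$G$--map $X\to U(n)/U(k)$.
\end{theorem}

\noindent A $G$--space which maps to a free $G$--space is free, so
Theorem~\ref{ADU} follows. We also get a free action for $k=0$, a case which
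was conjectured in \cite{ADU} and left open because of difficulties with the
surgery (see Remark 4.5 there). The tools we use are obstruction theory,
Serre's theory of simple spaces, de Rham's theorem and Bott's computation of
$\pi_{2m}(U(m))$.

Several of the ideas have appeared before. In \cite[Theorem 3.1]{ADU} the first
bundle in the tower is trivialized by adding it to itself. \"Unl\"u and
Yal\c{c}\i n \cite{UY} trivialize every stage up to homotopy by enlarging the
fibers. This works for any finite group, but gives a complex with the homotopy
type of a product of larger spheres; Davis \cite{Da} makes the action smooth
at the cost of one more sphere. We follow their stage-by-stage plan, using
pullbacks so that the fibers do not change. Without the group, self-maps like
those of Theorem~\ref{introself} belong to the theory of $p$--universal spaces
of Mimura and Toda (see \cite{MT}, \cite{BMSS}), and our construction is an
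equivariant form of the classical Postnikov induction for spaces whose
$k$--invariants have finite order. The map $\sigma$ in
Proposition~\ref{trivial} goes back to Serre \cite{Se}, and a version of it is
\cite[Proposition 4.3]{ADU}; we include its construction.

\section{Basic Definitions and Background}

In this section we fix notation and state the standard results that we will
use. Throughout, $G$ is a finite subgroup of $U(n)$, and homology has integer
coefficients unless others are shown.

A connected CW complex is \emph{simple} if $\pi_1$ acts trivially on $\pi_t$
for all $t\ge1$. Its homotopy groups are then functorial without base points.
The following is classical (see \cite{Se} and \cite[Chapter II]{HMR}).

\begin{proposition}\label{serre}
If the homotopy groups of a simple space are finitely generated, or are
$\Z[1/N]$--modules, then the same holds for its reduced homology groups. A map
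of simple spaces which is bijective on $\pi_*\otimes\Z[1/N]$ is bijective on
$H_*\otimes\Z[1/N]$.
\end{proposition}

For a Hermitian space $W$ of dimension $w$ and for $j\ge 1$, let $V_j(W)$ be
the manifold of orthonormal $j$--frames in $W$. It is empty if $w<j$.
Otherwise it is $U(w)/U(w-j)$, and it has these familiar properties.

\begin{itemize}
\item[(S1)] It is $2(w-j)$--connected and has torsion-free homology. It is
either simply connected or the group $U(j)$, so it is simple and its homotopy
groups are finitely generated.
\item[(S2)] The space $\pi_t(V_j(W))\otimes\R$ is one-dimensional if $t=2i-1$
with $i\le w\le i+j-1$, and is zero otherwise. In the first case it is the
isomorphic image of $\pi_t(U(i))\otimes\R$. Hence an inclusion $W\subset W'$
with both dimensions in this range is bijective on $\pi_t\otimes\R$.
\end{itemize}

We write $Y_j=V_j(\C^n)$ for $1\le j\le n$. Let $\xi_j$ be the $G$--vector
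bundle over $Y_j$ whose fiber at a frame is its orthogonal complement. For
$j<n$ its unit sphere bundle is $Y_{j+1}$. Its pullback to $U(n)$ is trivial
as a vector bundle.

Now fix $j$ and put $Y=Y_j$; this is a finite $G$--CW complex by \cite{Il}. For
$H\subset G$ let $f(H)=\dim(\C^n)^H$, so that $Y^H\cong V_j(\C^{f(H)})$.

\begin{definition}
Let $\I$ be the set of pointwise stabilizers in $G$ of the subspaces of $\C^n$
of dimension at least $j$.
\end{definition}

This set is closed under conjugation and intersection, and it contains the
trivial group and the isotropy groups of $Y$. Each $H\in\I$ is the pointwise
stabilizer of $(\C^n)^H$. Therefore
\begin{equation}\label{drop}
f(H)>f(H')\ge j\qquad\text{whenever $H\subsetneq H'$ in $\I$.}
\end{equation}

We will use Bredon's obstruction theory (see \cite{Br}, or Chapter I and
\S II.1 of \cite{May}) for $G$--CW complexes with isotropy in $\I$. From now on
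a \emph{fixed set} means the fixed set of a member of $\I$; only these enter
into the theory. A \emph{coefficient system} $M$ is a contravariant functor
$G/H\mapsto M(H)$ from the category of orbits with $H\in\I$ to abelian groups.
Examples are $\upi_t(H)=\pi_t(Y^H)$ and, for a complex $Z$, the system
$\underline H_b(Z)$ with values $H_b(Z^H)$. The singular chains of the fixed
sets of $Z$ form a complex of projective coefficient systems, and applying
$\Hom(-,M)$ gives the cochain complex for $H^*_G(Z;M)$. For $Z=Y$ we may use
smooth simplices. Besides cellular approximation and the Whitehead theorem, we
need two facts, both valid for pairs as well.

\begin{itemize}
\item[(B1)] There is a natural spectral sequence
$$E_2^{a,b}=\Ext^a(\underline H_b(Z),M)\Longrightarrow H^{a+b}_G(Z;M).$$
\item[(B2)] For $t\ge 1$, the functor $H^{t+1}_G(-;M)$ is represented by a
based $G$--space $K(M,t+1)$ whose fixed sets are Eilenberg--Mac\,Lane spaces
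$K(M(H),t+1)$. Each endomorphism of $M$ is induced by a based $G$--map.
\end{itemize}

\noindent Since the category of orbits is finite, a coefficient system $L$ with
finitely generated values has a resolution by finitely generated projectives.
Thus $\Ext^a(L,M)$ is finitely generated if the values of $M$ are, and
$\Ext^a(L,M\otimes R)=\Ext^a(L,M)\otimes R$ for subrings $R\subset\R$.

\section{Equivariant Self-Maps of Stiefel Manifolds}

In this section we prove Theorem~\ref{introself}. We keep $Y=Y_j$ and fix an
integer $N\ge1$ prime to $|G|$.

\begin{theorem}\label{self}
There is a smooth $G$--map $\psi:Y\to Y$ which is bijective on
$H_*(Y;\Z[1/N])$ and satisfies
$\psi_*\widetilde H_*(Y)\subset N\widetilde H_*(Y)$.
\end{theorem}

The map will be built on the Postnikov tower of $Y$. Since $Y$ need not have a
$G$--fixed base point, we recall the construction. For $t\ge0$, form $P_t$ from
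$Y$ by attaching cells $G/H\times D^{a+1}$, with $H\in\I$ and $a>t$, so as to
kill the homotopy groups of all fixed sets above degree $t$. The fixed sets of
$P_t$ are simple, and those of $P_0$ are contractible.

Let $t\ge1$. The homology of $(P_{t-1}^H,Y^H)$ vanishes below degree $t+1$, and
in that degree it is $\pi_t(Y^H)$ by the Hurewicz theorem. So (B1) gives
$H_G^{t+1}(P_{t-1},Y;M)=\Hom(\upi_t,M)$, and we have an exact sequence
\begin{equation}\label{exact}
H^t_G(Y;M)\longrightarrow\Hom(\upi_t,M)\longrightarrow H_G^{t+1}(P_{t-1};M),
\end{equation}
in which the first map evaluates a class on spheres. For $M=\upi_t$, the image
of the identity is the \emph{$k$--invariant}
$\kappa\in H_G^{t+1}(P_{t-1};\upi_t)$. The identity itself is represented by a
$G$--map $P_{t-1}\to K(\upi_t,t+1)$ sending $Y$ to the base point; let $F$ be
its homotopy fiber. On fixed sets, $Y\to F$ is bijective on $\pi_a$ for
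$a\le t$, and $F$ has no higher homotopy. Hence $Y\to F$ extends to a $G$--map
$P_t\to F$ which is a weak equivalence on fixed sets.

We need two lemmas, one about $\kappa$ and one about the group containing it.

\begin{lemma}\label{torsion}
The class $\kappa$ has finite order.
\end{lemma}

\begin{proof}
Put $M=\upi_t\otimes\R$. By Proposition~\ref{serre} and (B1), we have
$H^*_G(P_{t-1};M)=H^*_G(P_{t-1};\upi_t)\otimes\R$. By \eqref{exact} it
therefore suffices to find a class in $H^t_G(Y;M)$ which evaluates on spheres
as the canonical map $\upi_t\to M$. By (S2) we may assume that $t=2i-1$. Put
$D=i+j-1$, so that $M(H)\ne0$ exactly when $i\le f(H)\le D$.

The manifold $V_j(\C^D)$ is $(t-1)$--connected. By the theorems of Hurewicz and
de Rham it carries a closed $t$--form $\omega$ which is nonzero on
$\pi_t\otimes\R\cong\R$. By averaging we make $\omega$ invariant under $U(D)$.
The submanifold $V_j(\C^{i-1})$, which may be empty, contracts in $V_j(\C^D)$
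by $y\mapsto(\cos\theta)y+(\sin\theta)y_0$, where $y_0$ is a frame orthogonal
to $\C^{i-1}$. So $\omega=d\eta$ on this submanifold, and by averaging we make
$\eta$ invariant under $U(i-1)$.

For a smooth simplex $s$ in $Y$, let $\langle s\rangle\subset\C^n$ be the span
of all the frames in its image. Define real cochains on $Y$, of degrees $t$ and
$t-1$, by
$$\bar\omega(s)=\int_{\iota s}\omega,\qquad \bar\eta(s)=\int_{\iota s}\eta.$$
Here $\iota$ is a linear isometric embedding of $\langle s\rangle$ in $\C^D$,
respectively $\C^{i-1}$, and the value is zero if no such embedding exists. By
the invariance of the forms the choice of $\iota$ does not matter, so
$u=\bar\omega-\delta\bar\eta$ is a $G$--invariant cochain. If $f(H)\le D$, one
embedding of $(\C^n)^H$ serves to compute $\bar\omega$ on all of $Y^H$, and
likewise for $\bar\eta$ if $f(H)<i$. It follows that
\begin{itemize}
\item if $f(H)<i$, then $u$ vanishes on $Y^H$, by Stokes' theorem;
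\item if $i\le f(H)\le D$, then $u$ is a cocycle on $Y^H$, and by (S2) its
evaluation on spheres is an isomorphism $M(H)\to\R$.
\end{itemize}

Identify each nonzero $M(H)$ with $\R$ in this way. Since $u$ is invariant, all
the structure maps between these groups become the identity. Let
$u_H\in C^t(Y^H;M(H))$ be the restriction of $u$ if $M(H)\ne0$, and zero
otherwise. These cocycles are compatible with every map $g:Y^H\to Y^{H'}$
induced by a map of orbits. Indeed, there is nothing to check if $M(H')=0$.
Otherwise $f(H)\le f(H')\le D$, and compatibility follows from the invariance
of $u$, together with its vanishing on $Y^H$ when $f(H)<i$. Thus the $u_H$
define the required class.
\end{proof}

To state the second lemma, we regard an abelian group with an endomorphism as
a module over $\Z[x]$.

\begin{definition}
A $\Z[x]$--module $A$ is \emph{balanced} if it is finitely generated over $\Z$,
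$x$ is invertible on $A[1/N]$, and $N$ is invertible on $A[1/x]$.
\end{definition}

By Nakayama's lemma, the last two conditions say that every prime ideal
containing $\Ann(A)$ contains both or neither of $x$ and $N$. This has two
consequences.

\begin{itemize}
\item[(A1)] Extensions of balanced modules are balanced. If $A$ is balanced,
then so is any module which is finitely generated over $\Z$ and killed by
$\Ann(A)$, for instance any subquotient of $A$.
\item[(A2)] If $A$ is finite and balanced, then $x^e$ and $N^e$ act on $A$ as
the same idempotent for some $e\ge1$. Indeed $\Z[x]/\Ann(A)$ is a product of
finite local rings, in each of which $x$ and $N$ are both units or both
nilpotent.
\end{itemize}

We say that a $G$--map $\psi:P_t\to P_t$ has \emph{weight} $r$ if it induces
multiplication by $r$ on all homotopy groups of all fixed sets.

\begin{lemma}\label{balanced}
Let $t\ge1$, and let $\psi:P_{t-1}\to P_{t-1}$ have weight $N^c$ with $c\ge1$.
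With $x$ acting through $\psi$, the modules $H_b(P_{t-1}^H)$, for $b>0$ and
$H\in\I$, are balanced, and so is $H_G^{t+1}(P_{t-1};\upi_t)$.
\end{lemma}

\begin{proof}
On $P_{t-1}^H$ the map $\psi$ is bijective on $\pi_*\otimes\Z[1/N]$. Its
mapping telescope is a simple space with homotopy $\pi_*(P_{t-1}^H)[1/N]$ and
homology $H_*(P_{t-1}^H)[1/x]$. So the first assertion follows from
Proposition~\ref{serre}.

For the second, by (B1) and (A1) it suffices to show that
$E_2^{a,b}=\Ext^a(\underline H_b(P_{t-1}),\upi_t)$ is balanced when $a+b=t+1$.
This holds for $b>0$, since $E_2^{a,b}$ is killed by the annihilator of
$\bigoplus_{H\in\I}H_b(P_{t-1}^H)$. On the remaining term
$\Ext^{t+1}(\underline\Z,\upi_t)$, where $\underline\Z$ is the constant system,
$x$ acts as the identity. We claim that this term vanishes after tensoring
with $R=\Z[1/|G|]$. It is then finite of order prime to $N$, and hence
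balanced.

We use the standard resolution by chains of subgroups. Let $B_a(H)$ be the free
$R$--module on the chains $\tau=(H_0\subsetneq\dots\subsetneq H_a)$ in $\I$ with
$H\subset H_0$. Inclusion and conjugation make $B_a$ a coefficient system. As
$B_*(H)$ is the chain complex of a poset with a least element, $B_*$ resolves
the constant system $\underline R$. For a system $M$ of $R$--modules,
evaluation on the elements $\tau\in B_a(H_0)$ gives
$$\Hom(B_a,M)=\prod_\tau M(H_0)^{G_\tau},$$
where $\tau$ runs over the chains up to conjugacy and $G_\tau$ is the
stabilizer of $\tau$. This is exact in $M$ because $|G|$ is invertible in $R$,
so the resolution is projective over $R$. If $a=t+1$, then $f(H_0)\ge j+t+1$ by
\eqref{drop}, and so $\pi_t(Y^{H_0})=0$ by (S1). Hence
$\Hom(B_{t+1},\upi_t\otimes R)=0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
We show by induction that each $P_t$ has a self-map of weight $N^c$ for some
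$c\ge1$. For $P_0$ the identity will do. Suppose that $\psi:P_{t-1}\to P_{t-1}$
has weight $r=N^c$. By Lemmas~\ref{torsion} and~\ref{balanced}, the torsion
subgroup of $H_G^{t+1}(P_{t-1};\upi_t)$ contains $\kappa$ and is finite and
balanced. By (A2) we have $(\psi^e)^*\kappa=N^e\kappa=r^e\kappa$ for some
$e\ge 1$. Replacing $\psi$ by $\psi^e$ and $r$ by $r^e$, we may assume that
$$\psi^*\kappa=r\kappa.$$
Thus $\psi$ commutes, up to $G$--homotopy, with the self-map of $K(\upi_t,t+1)$
given by multiplication by $r$. A choice of homotopy gives a $G$--map $F\to F$
of the homotopy fiber which covers $\psi$ and is multiplication by $r$ on each
$\pi_t(F^H)$. By the Whitehead theorem it corresponds to a self-map of $P_t$ of
weight $r$. This completes the induction.

Now take $t=\dim Y$. By cellular approximation we may assume that the self-map
of $P_t$ restricts to a $G$--map $\psi:Y\to Y$. We have $H_b(Y)=H_b(P_t)$ for
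$b\le t$, so $\widetilde H_*(Y)$ is balanced by Lemma~\ref{balanced}. In
particular $\psi$ is bijective on $H_*(Y;\Z[1/N])$. By (A2), after passing to
an iterate it is zero on $\widetilde H_*(Y)/N\widetilde H_*(Y)$. Finally,
approximate $\psi$ by a smooth map $Y\to(\C^n)^j$, average over $G$, and apply
the Gram--Schmidt process. The result is a smooth $G$--map homotopic to $\psi$.
\end{proof}

\section{Constructing the Group Actions}

In this section we take $N=(n-1)!$ and use the self-maps to untwist the tower
of Stiefel manifolds. The first step does not involve $G$.

\begin{proposition}\label{trivial}
Let $1\le j<n$, and let $\psi:Y_j\to Y_j$ be a map with
$\psi_*\widetilde H_*(Y_j)\subset N\widetilde H_*(Y_j)$. Then
$(\psi^e)^*\xi_j$ is a trivial vector bundle for some $e\ge1$.
\end{proposition}

\begin{proof}
Put $m=n-j$. Bott \cite{Bo} proved that $\pi_{2i-2}(U(i-1))\cong\Z/(i-1)!$ for
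$i\ge2$. Hence there is a based map $\sigma_i:\Sp^{2i-1}\to U(i)$ whose
projection to $U(i)/U(i-1)=\Sp^{2i-1}$ has degree $(i-1)!$. Define
$\sigma:\Sp^{2n-1}\times\dots\times\Sp^{2m+1}\to U(n)/U(m)=Y_j$ by
$$\sigma(z_n,\dots,z_{m+1})=\sigma_n(z_n)\cdots\sigma_{m+1}(z_{m+1})\,U(m).$$
Since $\sigma$ factors through $U(n)$, the bundle $\sigma^*\xi_j$ is trivial.
So it suffices to lift an iterate of $\psi$ through $\sigma$, up to homotopy.

The map $\sigma$ covers a self-map of $\Sp^{2n-1}$ of degree $N$, and on the
fibers over the base point it is the corresponding map for $U(n-1)/U(m)$. By
induction and the five lemma, it is bijective on $\pi_*\otimes\Z[1/N]$. Its
source and target are $2$--connected. Thus its homotopy fiber $\Phi$ is simply
connected, and each $\pi_a(\Phi)$ is finite and killed by a power of $N$.

Make $\sigma$ a fibration and $\psi$ cellular. Then $\psi$ lifts over the
$2$--skeleton. Suppose that $\psi^e$ has a lift over the $a$--skeleton, with
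obstruction class
$$o\in H^{a+1}(Y_j;\pi_a(\Phi))=\Hom(H_{a+1}(Y_j),\pi_a(\Phi)).$$
Precomposing with $\psi^c$ gives a lift of $\psi^{e+c}$ over the $a$--skeleton
with obstruction class $(\psi^c)^*o$. This is zero once $N^c$ kills
$\pi_a(\Phi)$, and then $\psi^{e+c}$ lifts over the $(a+1)$--skeleton. After
finitely many steps we have a lift over $Y_j$.
\end{proof}

We can now prove Theorem~\ref{intromain}, and with it Theorem~\ref{ADU}.

\begin{theorem}\label{main}
Let $G\subset U(n)$ be finite of order prime to $N=(n-1)!$, and let
$0\le k<n$. Then there are a smooth $G$--action on
$X=\Sp^{2n-1}\times\Sp^{2n-3}\times\dots\times\Sp^{2k+1}$ and a smooth $G$--map
$\phi:X\to U(n)/U(k)$ which is bijective on $\Z[1/N]$--homology. The action is
trivial on $H_*(X;\Z)$, and it is free if $G$ acts freely on $U(n)/U(k)$.
\end{theorem}

\begin{proof}
We construct $\phi_j:X_j\to Y_j$ by induction on $j=n-k$, starting with the
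identity of $X_1=Y_1=\Sp^{2n-1}$. Suppose that $\phi_j$ is given and that $j<n$.
By Theorem~\ref{self} and Proposition~\ref{trivial} there is a smooth $G$--map
$\psi:Y_j\to Y_j$, bijective on $\Z[1/N]$--homology, such that $\psi^*\xi_j$ is
trivial when the action is forgotten. Let $X_{j+1}$ be the unit sphere bundle
of $(\psi\phi_j)^*\xi_j$. This is a smooth Hermitian $G$--vector bundle over
$X_j$, so $G$ acts smoothly on $X_{j+1}$. The underlying bundle is trivial,
hence has a smooth orthonormal framing, and this gives a diffeomorphism
$$X_{j+1}\cong X_j\times\Sp^{2(n-j)-1}.$$
The pullback comes with a smooth $G$--map
$\phi_{j+1}:X_{j+1}\to S(\xi_j)=Y_{j+1}$ of sphere bundles covering
$\psi\phi_j$. By the Gysin sequence and the five lemma, $\phi_{j+1}$ is
bijective on $\Z[1/N]$--homology. This completes the induction.

As $H_*(X)$ is torsion-free, $\phi$ embeds it in $H_*(U(n)/U(k))$, on which $G$
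acts trivially because $U(n)$ is connected. Finally, an element which fixes
$z\in X$ also fixes $\phi(z)$, and this gives the statement about freeness.
\end{proof}

\begin{example}
Every subgroup of $U(n)$ acts freely on $U(n)$, so for $k=0$ the action is
always free. For instance, let $p$ be a prime and embed $\Z/p\wr\Z/p$ in $U(p)$
by monomial matrices. This group of rank $p$ then acts freely, smoothly and
homologically trivially on the product of $p$ spheres
$\Sp^{2p-1}\times\dots\times\Sp^3\times\Sp^1$. In \cite{ADU} a free action of
this group is obtained on a finite complex homotopy equivalent to a product of
$p$ spheres.
\end{example}

\begin{example}
For monomial groups the first stage can be written down. Let $p$ be an odd
prime, and let $G\subset U(p)$ be the extraspecial group of order $p^3$
generated by the cyclic shift and by
$\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta$ is a primitive
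$p$--th root of unity. It acts freely on $Y_2$. The integer $r=((p-1)!)^2$ is
congruent to $1$ modulo $p$, so raising each coordinate to the power $r$ and
normalizing defines a $G$--map $\psi$ of $\Sp^{2p-1}$. Its degree is divisible
by $(p-1)!$, so $\psi^*\xi_1$ is trivial by Bott's computation. Hence
$$\{(z,w)\in\Sp^{2p-1}\times\Sp^{2p-1}\mid
z_1^r\bar w_1+\dots+z_p^r\bar w_p=0\}$$
is diffeomorphic to $\Sp^{2p-1}\times\Sp^{2p-3}$, and the diagonal action of
$G$ on it is free.
\end{example}

\end{document}
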